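\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Focusing NLS with a non-repulsive potential]
{Threshold scattering for the focusing NLS without repulsivity of the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing mass supercritical equation
\[
i\partial_tu+\partial_x^2u-Vu+|u|^{p-1}u=0,\qquad (t,x)\in\R\times\R,
\]
where $V\neq0$ is any nonnegative measure with finite first moment. No repulsivity or non-trapping condition is imposed. For all $p$ larger than an absolute constant, we prove scattering below and at the mass-energy threshold of the free ground state. We also show that the optimal space-time bound grows logarithmically as the threshold is approached. For $5<p\le7$ the scattering statement is false, already for two delta barriers. Scattering does hold below an explicit fraction of the threshold that is independent of $V$ (for $p<7$ we assume that $V$ is a function). The proofs rest on an interaction Morawetz inequality weighted by a zero-energy solution, and use no concentration-compactness.
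\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long time behavior of solutions to
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu=-\partial_x^2u+Vu-|u|^{p-1}u,\\
u(0)=u_0\in H^1(\R)\setminus\{0\},
\end{cases}
\end{equation}
with $p>5$. The potential belongs to the class
\[
\cV=\Big\{V\text{ a Borel measure on }\R:\ V\ge0,\ V\ne0,\ \int(1+|x|)\,dV<\infty\Big\}.
\]
This class contains all nonzero nonnegative functions with $(1+|x|)V\in L^1$. It also contains all finite sums of delta barriers $\sum_j\gamma_j\delta_{x_j}$, $\gamma_j>0$, of any strength and in any position.

Let $H=-\partial_x^2+V$ be the self-adjoint operator given by the closed form
\[
\|f\|_H^2=\|\partial_xf\|_{L^2}^2+\int|f|^2\,dV,\qquad f\in H^1(\R).
\]
The group $e^{-itH}$ is uniformly bounded on the algebra $H^1(\R)$. Hence \eqref{NLS} is locally well-posed in $H^1$, and a solution continues as long as its $H^1$ norm stays bounded. The mass and the energy
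\[
M(u)=\|u\|_{L^2}^2,\qquad E_V(u)=\tfrac12\|u\|_H^2-\tfrac1{p+1}\|u\|_{L^{p+1}}^{p+1}
\]
are conserved; see \cite[Chapter 3]{Caz}. A solution \emph{scatters} if it is global and $e^{itH}u(t)$ converges in $H^1$ as $t\to+\infty$ and as $t\to-\infty$.

Let $Q$ be the positive even solution in $H^1$ of $Q''-Q+Q^p=0$, and let $\sigma=(p+3)/(p-5)$. We measure the data against $Q$ by the two ratios
\[
\ell(f)=\frac{E_V(f)M(f)^\sigma}{E_0(Q)M(Q)^\sigma},\qquad
\kappa(f)=\frac{\|f\|_H^2M(f)^\sigma}{\|Q'\|_{L^2}^2M(Q)^\sigma}.
\]
The mass-energy threshold is $\ell=1$. For a single delta barrier the following is known.

\begin{theorem}[Ikeda--Inui \cite{II} for $\ell<1$; Ardila--Inui \cite{AI} for $\ell=1$]\label{ThKnown}
Let $p>5$ and $V=\gamma\delta_0$ with $\gamma>0$. If
\begin{equation}\label{Well}
\ell(u_0)\le1\quad\text{and}\quad\kappa(u_0)\le1,
\end{equation}
then the solution of \eqref{NLS} scatters.
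\end{theorem}

Those papers state the second condition as the sign of a virial functional, which is equivalent by \cite[Section 2.2]{AI}. It is also shown in \cite{AI} that space-time bounds are not uniform as $\ell\nearrow1$.

Theorem \ref{ThKnown} belongs to a large family of results for \emph{repulsive} potentials, meaning $V\ge0$ and $x\cdot\nabla V\le0$. For the focusing equation see \cite{Hong,HI,Dinh} below the threshold and \cite{MMZ} at the threshold; recent complements are \cite{AMW,BLM}. For the defocusing equation on the line see \cite{BV,Laf1}. In these works repulsivity gives the potential term in the virial identity a good sign.

Less is known without it. Lafontaine \cite{Laf2} treated the defocusing equation with two repulsive bumps in higher dimension, where the trapping is unstable. Soffer and Stewart \cite{SS} treated the defocusing equation on the line with general potentials, and obtained a free wave plus a weakly localized remainder. On the line two barriers trap stably, and the virial identity has no sign. To our knowledge, no scattering theorem up to the ground state was known for the focusing equation in this situation.

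We ask whether Theorem \ref{ThKnown} needs repulsivity, or only $V\ge0$. The answer depends on $p$. For small powers, positivity is not enough.

\begin{theorem}[Failure of scattering below the threshold]\label{ThFail}
Let $5<p\le7$. There are $\gamma,L,\omega>0$ such that \eqref{NLS} with $V=\gamma(\delta_{-L}+\delta_L)$ has a standing wave $e^{i\omega t}\psi$ with $\ell(\psi)<1$ and $\kappa(\psi)<1$. This solution does not scatter.
\end{theorem}

Our main result is that for large powers no condition on the shape of $V$ is needed.

\begin{theorem}[Threshold scattering without repulsivity]\label{ThMain}
There is an absolute constant $p_0$ such that the following holds for every $p\ge p_0$ and every $V\in\cV$.

\textup{(i)} If $u_0$ satisfies \eqref{Well}, then the solution $u$ of \eqref{NLS} is global, belongs to $L^6_tL^\infty_x(\R\times\R)$, and scatters.

\textup{(ii)} If in addition $\ell(u_0)<1$, then, with $C=C(p,M(u_0))$,
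\[
\int_\R\|u(t)\|_{L^\infty}^6\,dt\le C\exp\Big(2\int|x|\,dV\Big)\log\frac{2}{1-\ell(u_0)}.
\]

\textup{(iii)} The logarithm is sharp. For each $m>0$ there is $c>0$ such that, for all small $\tau>0$, some $u_0$ with $M(u_0)=m$, $\kappa(u_0)\le1$ and $\ell(u_0)\le1-\tau$ satisfies $\int\|u(t)\|_{L^\infty}^6\,dt\ge c\log(1/\tau)$.
\end{theorem}

For $p\ge p_0$, part (i) contains Theorem \ref{ThKnown}, and parts (ii) and (iii) give the exact rate of the loss of uniformity found in \cite{AI}. A logarithmic law of this kind was first obtained by Duyckaerts and Merle \cite{DuM} for energy-critical equations without potential.

For all supercritical powers there is a scattering region that no barrier can destroy.

\begin{theorem}[A level independent of the potential]\label{ThAll}
Let $p>5$ and $V\in\cV$. If $p<7$, assume also that $V\in L^1(\R)$. If
\[
\ell(u_0)<(4p-4)^{-\frac4{p-5}}\quad\text{and}\quad\kappa(u_0)\le1,
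\]
then the solution of \eqref{NLS} scatters.
\end{theorem}

\begin{remark}\label{RemGap}
We do not decide what happens for all $p$ between $7$ and $p_0$. The constant $p_0$ given by our proof is very large, and we have not tried to optimize it. The construction in Section \ref{S:Fail} gives standing waves with $\ell$ arbitrarily close to an explicit number $b(p)$; see \eqref{defb}. Numerically $b(p)$ crosses $1$ near $p=7.9$. We conjecture that the best level in Theorem \ref{ThAll} is $\min\{1,b(p)\}$. The blow-up half of the dichotomy in \cite{II} fails without repulsivity for every $p>5$; see Remark \ref{RemNeg}.
\end{remark}

The proofs in \cite{II,AI,MMZ} go through a compact non-scattering solution and, at the threshold, the modulation method of Duyckaerts and Roudenko \cite{DR}. We use instead a monotone quantity. Let $\varphi$ be the increasing solution of $H\varphi=0$ with $\varphi(-\infty)=1$, and consider
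\[
Z(t)=-\iint_{x<x'}\frac{\IM(\bar u\,\partial_xu)(t,x)}{\varphi(x)^2}\,|u(t,x')|^2\,dx\,dx'.
\]
For $V=0$ this is, up to a conserved quantity, the interaction Morawetz functional of \cite{PV,CGT}, which descends from \cite{CKSTT}. The substitution $u=\varphi w$ is the classical ground state transform. With this weight $V'$ disappears from $dZ/dt$, and the linear terms are a sum of squares.

The main work is to show that these squares dominate the focusing term all the way up to the threshold. For large $p$ that term matters only in a thin layer where $|u|$ is close to $Q(0)$. There we identify $dZ/dt$, up to small errors, with the derivative of the action along a mass-preserving compression, and we show that the action is strongly concave along it. The idea of replacing concentration-compactness by an interaction Morawetz estimate in the focusing problem is due to Dodson and Murphy \cite{DM}, who treated $V=0$ in dimensions at least three.

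The paper is organized as follows. Section \ref{S:Pre} contains a scattering criterion, the variational analysis and the Morawetz inequality. Section \ref{S:Small} treats small amplitudes and proves Theorem \ref{ThAll}. Section \ref{S:Coer} proves coercivity near the ground state. Theorem \ref{ThMain} is proved in Section \ref{S:Main} and Theorem \ref{ThFail} in Section \ref{S:Fail}.

\textbf{Notations.} We write $X\lesssim Y$ for $X\le CY$. Integrals without limits are over $\R$, and $B(\cdot,\cdot)$ is the Beta function. Given a function $u$, we set
\[
r=|u|,\qquad \rho=r^2,\qquad j=\IM(\bar uu_x),\qquad A=\|u\|_{L^\infty},\qquad G(x)=\int_x^\infty\rho .
\]
The letter $\xi$ denotes a point where $r(\xi)=A$, and $\varsigma(x)=\sgn(\xi-x)$.

\section{Preliminaries}\label{S:Pre}

\subsection{Normalization and a scattering criterion}

Write $p=2k+1$, so that $k>2$ and $\sigma=(k+2)/(k-2)$. We divide $u$ and $Q$ by $(k+1)^{1/(2k)}$, which changes neither $\ell$ nor $\kappa$. From now on
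\begin{equation}\label{NLSk}
iu_t=Hu-(k+1)|u|^{2k}u,\qquad 2E_V(f)=\|f\|_H^2-N(f),\qquad N(f)=\int|f|^{2k+2}.
\end{equation}
Then $Q(x)=\sech^{1/k}(kx)$ and $(Q')^2=Q^2-Q^{2k+2}$. Moreover
\begin{equation}\label{Qfacts}
m_k:=M(Q)=\tfrac1kB\big(\tfrac1k,\tfrac12\big)\le4^{1/k},\qquad
\|Q'\|_{L^2}^2=\frac{km_k}{k+2},\qquad N(Q)=\frac{2m_k}{k+2},
\end{equation}
where the inequality follows from $\sech s\le2e^{-|s|}$. The scaling $u\mapsto\lambda^{1/k}u(\lambda^2t,\lambda x)$, $V\mapsto\lambda^2V(\lambda\,\cdot)$ preserves the equation, the class $\cV$, the ratios $\ell,\kappa$ and the moment $\int|x|\,dV$. It allows us to assume $M(u)=M(Q)$.

\begin{proposition}\label{Criterion}
Let $u$ be a global solution, bounded in $H^1$, with $\int A(t)^6\,dt<\infty$. If $k\ge3$, or if $V\in L^1$, then $u$ scatters.
\end{proposition}

\begin{proof}
We have $\||u|^{2k}u\|_{H^1}\lesssim A^{2k}\|u\|_{H^1}$. By Duhamel's formula it is enough to show $\int A^{2k}dt<\infty$, and this is clear if $k\ge3$.

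Let $2<k<3$ and $V\in L^1$. Goldberg and Schlag \cite{GS} proved that $\|e^{-itH}P_{ac}\|_{L^1\to L^\infty}\lesssim|t|^{-1/2}$ if $(1+|x|)V\in L^1$ and zero is not a resonance. Here $P_{ac}=I$, since $V\ge0$. Zero is not a resonance, since the solution of $H\varphi=0$ with $\varphi(-\infty)=1$ is convex and nonconstant, hence unbounded. So the Strichartz estimates hold. By H\"older's inequality, $Y=\|u\|_{L^4([T,T'];L^\infty)}$ satisfies
\[
Y\lesssim1+\int_T^{T'}A^{2k}\,dt\lesssim1+Y^{4(3-k)}\Big(\int_T^\infty A^6\,dt\Big)^{k-2}.
\]
For large $T$, a continuity argument bounds $Y$ uniformly in $T'$. Negative times are handled in the same way.
\end{proof}

\subsection{Variational analysis}

The function $Q$ is an optimizer of the Gagliardo--Nirenberg inequality \cite{Wei}, so
\begin{equation}\label{GN}
kN(f)\le2\kappa(f)^{\frac{k-2}2}\|\partial_xf\|_{L^2}^2 .
\end{equation}
If $\kappa=\kappa(f)\le1$, this gives
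\begin{equation}\label{kappaell}
\ell(f)\ge\kappa\,\frac{k-2\kappa^{(k-2)/2}}{k-2}\ge\kappa .
\end{equation}
Define the action and its value at the ground state by
\[
S_V(f)=2E_V(f)+M(f),\qquad \Sigma=S_0(Q)=4\int_0^1s\sqrt{1-s^{2k}}\,ds<2 .
\]
The next lemma is the usual completion of the square for one-dimensional actions.

\begin{lemma}\label{Square}
Let $0\le r\in H^1$ with $r\neq0$. Then
\begin{equation}\label{Bog}
\int\big(r_x^2+r^2-A^{-2k}r^{2k+2}\big)=A^2\Sigma+\int\Big(r_x-\varsigma r\sqrt{1-(r/A)^{2k}}\Big)^2 .
\end{equation}
If $A<1$ and $S_0(r)\le\Sigma$, then
\begin{equation}\label{Basic}
kN(r)\le2,\qquad \|r\|_{H^1}^2:=\int(r_x^2+r^2)\le2+\tfrac2k\le3 .
\end{equation}
\end{lemma}

\begin{proof}
Expand the square. The cross term is an exact derivative on each side of $\xi$, and it contributes $-4\int_0^As\sqrt{1-(s/A)^{2k}}\,ds=-A^2\Sigma$. This proves \eqref{Bog}. If $S_0(r)\le\Sigma$, then \eqref{Bog} gives $(A^{-2k}-1)N\le(1-A^2)\Sigma$. Since $A^{-2k}-1\ge k(1-A^2)$, we get $kN\le\Sigma<2$. Finally $\|r\|_{H^1}^2=S_0(r)+N$.
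\end{proof}

\begin{lemma}\label{Invariant}
Let $V\in\cV$, and let $u_0$ satisfy \eqref{Well} and $M(u_0)=M(Q)$. Then $u$ is global and bounded in $H^1$, and for all $t$
\[
A(t)<1,\qquad S_V(u(t))=\Sigma-\mu,\qquad\text{where }\mu:=2E_0(Q)\big(1-\ell(u_0)\big)\ge0 .
\]
\end{lemma}

\begin{proof}
The formula for the action follows from the conservation laws. Suppose that $\|f\|_{L^\infty}=1$. Then $S_0(f)\ge S_0(|f|)\ge\Sigma$ by \eqref{Bog}. If $S_0(|f|)=\Sigma$, then $|\partial_x|f||\le|f|$, so $f$ has no zeros and $\int|f|^2dV>0$. In all cases $S_V(f)>\Sigma$. Therefore $A(t)\ne1$ for every $t$.

Let $f_\lambda=\lambda^{1/2}u_0(\lambda\,\cdot)$. By \eqref{GN},
\[
S_0(f_\lambda)=\lambda^2\|\partial_xu_0\|_{L^2}^2+M(u_0)-\lambda^kN(u_0)
\]
is strictly increasing on $(0,1]$. Thus $S_0(f_\lambda)<\Sigma$, and so $\|f_\lambda\|_{L^\infty}\neq1$, for all $\lambda<1$. It follows that $A(0)<1$, and by continuity $A(t)<1$. Now \eqref{Basic} bounds $N(u(t))$, and hence $\|u(t)\|_{H^1}$.
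\end{proof}

\subsection{Weighted Morawetz inequality}

Let $\varphi$ solve the Volterra equation
\[
\varphi(x)=1+\int_{-\infty}^x(x-s)\varphi(s)\,dV(s).
\]
Then $\varphi''=V\varphi$, and $\varphi\ge1$ is convex and nondecreasing. Put
\[
a=\varphi^{-2},\qquad y=\varphi'/\varphi .
\]
We have $y'+y^2=V$ and $0\le y\le V(\R)$. Gronwall's inequality gives
\begin{equation}\label{alower}
a(x)\ge c_V:=\exp\Big(-2\int|s|\,dV(s)\Big)\qquad\text{for }x\le0 .
\end{equation}
For $u\in H^1$ set $h=r/\varphi$ and define
\begin{gather*}
Z=-\int aGj,\qquad \cK=4\int(\rho+yG)h_x^2,\qquad
\cF=\cK-k\int(\rho+2yG)\rho^kh^2 .
\end{gather*}
The functionals $\cK$ and $\cF$ depend only on $r$, and
\begin{equation}\label{Zbound}
|Z|\le M\|j\|_{L^1}\le M^{3/2}\big(\|u_x\|_{L^2}^2-\|r_x\|_{L^2}^2\big)^{1/2}.
\end{equation}

\begin{proposition}\label{Morawetz}
If $V\in\cV$ and $u\in C([t_1,t_2];H^1)$ solves \eqref{NLSk}, then
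\[
\int_{t_1}^{t_2}\cF(t)\,dt\le Z(t_2)-Z(t_1).
\]
\end{proposition}

\begin{proof}
\emph{Step 1.} Assume first that $V\in C_c^\infty$ and that $u$ takes values in $H^3$. The local conservation laws are
\[
\rho_t=-2j_x,\qquad j_t=-T_x-V'\rho,\qquad T=2|u_x|^2-\tfrac12\rho_{xx}-k\rho^{k+1}.
\]
Let $w=u/\varphi$, $n=|w|^2=a\rho$ and $D=2|w_x|^2-k\rho^kn$. We have
\[
a|u_x|^2=|w_x|^2+yn_x+y^2n,\qquad a\rho_{xx}=n_{xx}+4yn_x+(2y'+4y^2)n .
\]
Therefore $aT=D-\frac12n_{xx}-y'n$. Now use $aT_x=(aT)_x+2y\,aT$ and $V'=y''+2yy'$. All terms containing $n$ undifferentiated outside $D$ cancel, and we obtain
\begin{equation}\label{Local}
-aj_t=\partial_x\big(D-\tfrac12n_{xx}-yn_x\big)+2yD .
\end{equation}
Since $G_x=-\rho$ and $G_t=2j$, it follows that
\[
\frac{dZ}{dt}=\int\rho\big(D-\tfrac12n_{xx}-yn_x\big)+2\int yGD-2\int aj^2 .
\]
We have $\rho_x-2y\rho=\varphi^2n_x$. An integration by parts then gives
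\[
-\int\rho\big(\tfrac12n_{xx}+yn_x\big)=\tfrac12\int\varphi^2n_x^2=2\int\rho h_x^2 .
\]
Also $\rho|w_x|^2=\rho h_x^2+aj^2$. Hence
\[
\frac{dZ}{dt}=4\int\rho h_x^2+4\int yG|w_x|^2-k\int(\rho+2yG)\rho^kh^2\ge\cF .
\]

\emph{Step 2.} In general, let $V_n\ge0$ be the mollification at scale $1/n$ of the restriction of $V$ to $[-n,n]$. Let $u_n$ be the solution with potential $V_n$ and $C_c^\infty$ data converging to $u(t_1)$ in $H^1$. Since $H^1\subset C^{1/2}$,
\[
\Big|\int fg\,d(V_n-V)\Big|\le o_n(1)\|f\|_{H^1}\|g\|_{H^1}.
\]
As long as $\|u_n\|_{L^\infty}\le1+\sup_tA(t)$, conservation of energy bounds $u_n$ in $H^1$, and
\[
\frac d{dt}\|u_n-u\|_{L^2}^2\le C\|u_n-u\|_{L^2}^2+o_n(1).
\]
By Gronwall's inequality, interpolation and a continuity argument, $u_n$ exists on $[t_1,t_2]$ for large $n$. It is bounded in $H^1$ and converges to $u$ in $L^2\cap L^\infty$, uniformly in $t$.

The Volterra equation shows that $\varphi_n\to\varphi$ locally uniformly, and that $y_n\to y$ boundedly almost everywhere. Thus $Z$ and the nonlinear term of $\cF$ pass to the limit, while $\cK$ is weakly lower semicontinuous. Fatou's lemma concludes the proof.
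\end{proof}

We write $Z^-,\cF^-$ for the same functionals computed after reflecting both $u$ and $V$, and $a^-$ for the corresponding weight in the original variable. Every estimate for $\cF$ below has a mirror image for $\cF^-$. By \eqref{alower},
\begin{equation}\label{twosides}
a(x)+a^-(x)\ge c_V\qquad\text{for all }x\in\R .
\end{equation}

\section{Solutions of small amplitude}\label{S:Small}

The following weighted Gagliardo--Nirenberg inequalities have constants that do not depend on $V$.

\begin{lemma}\label{WGN}
For every $V\in\cV$ and $u\in H^1$,
\begin{equation}\label{WGN1}
\int(\rho+2yG)\rho^2h^2\le2M^2\cK,\qquad a(\xi)A^6\le5M\cK .
\end{equation}
Consequently, if $2kM^2A^{2k-4}\le1-\beta$ with $\beta>0$, then
\begin{equation}\label{SmallAmp}
\cF\ge\beta\cK\ge\frac{\beta}{5M}\,a(\xi)A^6 .
\end{equation}
\end{lemma}

\begin{proof}
Let $P=\rho^2h^2=\varphi^4h^6$. Then $P$ vanishes at infinity and $P_x=6\rho^2hh_x+4yP$. Let $\Theta$ solve
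\[
\Theta'=\tfrac12+\tfrac94\Theta^2,\qquad\Theta(0)=\tfrac14,\qquad\text{that is,}\qquad
\Theta(s)=\tfrac{\sqrt2}3\tan\Big(\tfrac{3s}{2\sqrt2}+\arctan\tfrac3{4\sqrt2}\Big).
\]
The argument of the tangent is less than $1.56$ for $0\le s\le1$. So $\Theta$ is bounded on $[0,1]$, and $\Theta\ge\frac14$ there. Put $\theta(x)=M^{-1}\Theta(1-G(x)/M)$. Then
\[
\theta_x=\Big(\frac1{2M^2}+\frac94\theta^2\Big)\rho,\qquad\theta\ge\frac1{4M}.
\]
From $\int(\theta P)_x=0$ we get
\[
\int\theta_xP+4\int y\theta P=-6\int\theta\rho^2hh_x\le4\int\rho h_x^2+\frac94\int\theta^2\rho P .
\]
Thus $\frac1{2M^2}\int\rho P+\frac1M\int yP\le\cK$. Since $G\le M$, this proves the first inequality. For the second, we use $y\ge0$:
\[
a(\xi)A^6=P(\xi)\le6\int\rho^2h|h_x|\le3\cK^{1/2}\Big(\int\rho P\Big)^{1/2}\le3\sqrt2\,M\cK .
\]
Finally, \eqref{SmallAmp} follows from $\rho^k\le A^{2k-4}\rho^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThAll}]
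Write $\ell=\ell(u_0)<1$. By \eqref{kappaell} and continuity, $\kappa(u(t))\le\ell$ for all $t$. So $u$ is global and bounded in $H^1$. Using $A^4\le M\|u_x\|_{L^2}^2$ and \eqref{Qfacts}, we find
\[
2kM^2A^{2k-4}\le2k\big(\|u_x\|_{L^2}^2M^\sigma\big)^{\frac{k-2}2}\le2k\,m_k^k\,\ell^{\frac{k-2}2}\le8k\,\ell^{\frac{k-2}2}.
\]
The hypothesis says exactly that the right-hand side is less than $1$. By \eqref{SmallAmp} and \eqref{twosides}, $\cF+\cF^-\gtrsim c_VA^6$. Proposition \ref{Morawetz} and \eqref{Zbound} give $\int A^6dt<\infty$, and Proposition \ref{Criterion} applies.
\end{proof}

\section{Coercivity near the ground state}\label{S:Coer}

In this section we fix a function $0\le r\in H^1$ and a potential $V\in\cV$ such that
\begin{equation}\label{Near}
k\ge k_0,\qquad S_V(r)\le\Sigma,\qquad 1-\eta_0\le A^2<1 .
\end{equation}
We measure the distance of $r$ from the ground state by the number $\eps>0$ defined by
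\begin{equation}\label{defeps}
\eps^2=\big(\Sigma-S_0(r)\big)+(1-A)^2+\int_{|x-\xi|>1}R^2,\qquad R=r_x-\varsigma r\sqrt{1-\rho^k}.
\end{equation}
Note that $\int\rho\,dV\le\Sigma-S_0(r)\le\eps^2$.

\begin{proposition}\label{Coercive}
There are absolute constants $\eta_0>0$ and $k_0$ such that \eqref{Near} implies
\[
\cF\ge a(\xi)\,\eps .
\]
\end{proposition}

We translate so that $\xi=0$. In the rest of the section, implicit constants are independent of $k$, $r$ and $V$. The symbol $o(1)$ denotes a quantity that tends to zero as $\eta_0\to0$ and $k_0\to\infty$, uniformly under \eqref{Near}.

\begin{lemma}\label{Shape}
We have $\|r-e^{-|x|}\|_{H^1}=o(1)$ and $\eps=o(1)$. For each fixed $s>0$, $k\int_{|x|>s}\rho^{k+1}=o(1)$. Moreover,
\begin{equation}\label{Tail}
r(x)=(1+o(1))e^{-|x|}+O(\eps)\qquad\text{uniformly in }x\in\R .
\end{equation}
\end{lemma}

\begin{proof}
Expanding the squares and using \eqref{Basic}, we get
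\[
\|r-Ae^{-|x|}\|_{H^1}^2=\|r_x-\varsigma r\|_{L^2}^2=\|r\|_{H^1}^2-2A^2\in[0,2\eta_0+2/k].
\]
This proves the first claim. It also gives $\Sigma-S_0(r)\le2-2A^2+N=o(1)$. On $|x|>s$ we have $\rho\le e^{-2s}+o(1)$, which gives the claim on $k\rho^{k+1}$. In particular
\begin{equation}\label{quarter}
\rho\le\tfrac14\qquad\text{for }|x|\ge1 .
\end{equation}
Since $|R-(r_x-\varsigma r)|\le r\rho^k$, it follows that $\eps=o(1)$.

For $|x|\le1$, \eqref{Tail} follows from the first claim. For $x>1$ we have $r_x=-(1-q)r+R$, where $0\le q\le\rho^k$ and $\int_1^\infty q=o(1)$. We solve this linear equation starting from $r(1)=e^{-1}+o(1)$, and use $\int_1^xe^{-(x-s)}|R(s)|\,ds\le\eps$. The case $x<-1$ is symmetric.
\end{proof}

For a bounded function $g$ with $g_x\in L^2$, define the weighted virial
\[
\Pi(g)=\int\big(2gr_x^2+g_xrr_x-kg\rho^{k+1}\big).
\]
The next lemma is where the size of $k$ is essential. It shows that $\Pi(g)$ is coercive for every reasonable weight, not only for constant ones.

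\begin{lemma}\label{Compress}
Fix $C_0\geq 1$. Assume that $\|g\|_{L^\infty}+\|g_x\|_{L^2}\le C_0$ and $g(0)\ge\frac12$. Then $\Pi(g)\ge2\eps$, provided that $\eta_0$ is small and $k_0$ is large in terms of $C_0$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $C_0$. Note that $|g(x)-g(0)|\le C_0|x|^{1/2}$.

\emph{Case 1: $kN\le1$.} For the function $e^{-|x|}$ in place of $r$, the first two terms of $\Pi(g)$ add up to $2g(0)$. By Lemma \ref{Shape},
\[
\Pi(g)=(2-kN)g(0)+o(1)\ge\tfrac12-o(1).
\]
Since $\eps=o(1)$, the claim follows.

\emph{Case 2: $kN>1$.} For $0\le\tau\le1$ define $r_\tau\in H^1$ by
\[
r_\tau(x_\tau(x))=e^{\tau g(x)/2}r(x),\qquad x_\tau(x)=\int_0^xe^{-\tau g}.
\]
This deformation preserves the mass, and
\[
s(\tau):=S_0(r_\tau)=M+\int e^{2\tau g}\big(r_x+\tfrac\tau2g_xr\big)^2-\int e^{k\tau g}\rho^{k+1}.
\]
Hence $s'(0)=\Pi(g)$. On the interval $|x|\le(4C_0)^{-2}$ we have $g\ge\frac14$. By Lemma \ref{Shape}, the integral of $k\rho^{k+1}$ over this interval is at least $\frac12$. Therefore
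\begin{equation}\label{Concave}
s''(\tau)\le C-k^2\int g^2e^{k\tau g}\rho^{k+1}\le C-\frac k{32}\le-\frac k{40}.
\end{equation}

From now on let $\tau>0$ be the first value at which $\max r_\tau=1$. Since $g(0)\ge\frac12$ and $|g|\le C_0$, it exists and satisfies $1-A\lesssim\tau\le4\log(1/A)=o(1)$. Let $R_\tau$ be the function squared on the right of \eqref{Bog} when that identity is applied to $r_\tau$. Then
\begin{equation}\label{Gain}
s(\tau)-s(0)=\big(\Sigma-S_0(r)\big)+\int R_\tau^2 .
\end{equation}
By \eqref{quarter}, $e^{\tau g}\rho\le\frac12$ for $|x|\ge1$. So every maximum point of $r_\tau$ lies in $x_\tau([-1,1])$. For $|x|>1$ we thus have
\begin{align*}
R_\tau(x_\tau(x))&=e^{3\tau g/2}\big(r_x+\tfrac\tau2g_xr\big)-\varsigma e^{\tau g/2}r\sqrt{1-(e^{\tau g}\rho)^k}\\
&=R(x)+O(\tau)\big(|r_x|+r+|g_x|\big).
\end{align*}
The error is uniform in $k$ because $k2^{-k}$ is bounded. Combining this with \eqref{defeps}, \eqref{Gain} and \eqref{Concave}, we obtain
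\[
\eps^2\le C\big(s(\tau)-s(0)\big)+C\tau^2\le C\Big(\tau\Pi(g)-\frac k{100}\tau^2\Big)
\]
for large $k$. Hence $\Pi(g)>0$. Maximizing the right-hand side in $\tau$ gives $\eps^2\le Ck^{-1}\Pi(g)^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Coercive}]
Both sides of the inequality, and of \eqref{WGN1}, are homogeneous of degree $-2$ in $\varphi$. So we may normalize $\varphi(0)=1$. We have $\cF=\int f$, where
\[
f=a\Big(4(\rho+yG)(r_x-yr)^2-k(\rho+2yG)\rho^{k+1}\Big).
\]
Set $L=\frac34\log(1/\eps)$, which is large. Choose a cutoff $0\le\chi\le1$, equal to $1$ on $[-L,L]$ and supported in $J=[-L-1,L+1]$, with $|\chi'|\le2$.

\emph{Step 1. On $J$ the function $\varphi$ is almost affine.}
By \eqref{Tail}, $r$ is comparable to $e^{-|x|}$ for $|x|\le\frac65L$, because $e^{-6L/5}=\eps^{9/10}$. Since $\int\rho\,dV\le\eps^2$, it follows that
\begin{equation}\label{Vsmall}
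V([-x,x])\lesssim\eps^2e^{2x}\quad\text{for }0\le x\le\tfrac65L,\qquad
\nu:=V\big([-\tfrac65L,\tfrac65L]\big)\lesssim\eps^{1/5}.
\end{equation}
Let $y_0=\varphi'(0+)\ge0$. On $[-\frac65L,0]$ we have $0<\varphi\le1$, and hence $\varphi'\ge y_0-\nu$. Integrating over this interval gives $y_0\le\frac5{6L}+\nu$. As $L\nu=o(1)$, the affine function $\tilde\varphi=1+y_0x$ satisfies $\frac17\le\tilde\varphi\le2$ on $J$.

Convexity gives $\varphi\ge\tilde\varphi$. The equation $\varphi''=V\varphi$ and $L\nu=o(1)$ give $\varphi\le3$ on $J$. Put $\tilde a=\tilde\varphi^{-2}$ and $\tilde y=\tilde\varphi'/\tilde\varphi$. By \eqref{Vsmall},
\[
|a-\tilde a|+|y-\tilde y|\lesssim L\eps^2e^{2|x|}=o(1),\qquad0\le\tilde y\lesssim L^{-1}\qquad\text{on }J .
\]
For $|x|>1$ we have $|r_x|\le r+|R|$ and $k\rho^k\lesssim1$. Together with \eqref{Basic} and \eqref{Tail}, this shows that
\[
\int_Je^{2|x|}\big(r_x^2+\rho+k\rho^{k+1}\big)\lesssim L .
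\]
Let $\tilde f$ denote $f$ with $(a,y)$ replaced by $(\tilde a,\tilde y)$. We conclude that
\begin{equation}\label{Step1}
\int\chi f=\int\chi\tilde f+O(L^2\eps^2).
\end{equation}

\emph{Step 2. The main term.}
On $J$ let $g=\tilde a(\rho+2\tilde yG)$. Since $\tilde a'=-2\tilde y\tilde a$, $\tilde y'=-\tilde y^2$ and $G_x=-\rho$, we have
\[
g_x=\tilde a\big(2rr_x-4\tilde y\rho-6\tilde y^2G\big).
\]
Expanding both sides verifies the identity
\[
\tilde f=2gr_x^2+g_xrr_x-kg\rho^{k+1}-\partial_x\big(\tilde a\tilde y\rho^2+\tilde a\tilde y^2G\rho\big).
\]
We multiply by $\chi$ and integrate. The terms containing $\chi'$ are bounded by a multiple of $\int_{L<|x|<L+1}(\rho+r_x^2)\lesssim\eps^{3/2}$. Thus
\[
\int\chi\tilde f=\Pi(\chi g)+O(\eps^{3/2}).
\]
The weight $\chi g$ satisfies $(\chi g)(0)\ge A^2\ge\frac12$. Also $\|\chi g\|_{L^\infty}+\|(\chi g)_x\|_{L^2}$ is bounded by an absolute constant, because $\int_J\tilde y^4\lesssim L^{-3}$. Lemma \ref{Compress} gives
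\begin{equation}\label{Step2}
\int\chi\tilde f\ge2\eps-O(\eps^{3/2}).
\end{equation}

\emph{Step 3. The exterior region.}
Here $V$, $a$ and $y$ may be arbitrarily large, and we use only positivity. Split $\cK=\cK_{\rm in}+\cK_{\rm out}$ by inserting $\chi$ and $1-\chi$ in the integral. Step 1 and \eqref{Basic} give $\cK_{\rm in}\lesssim1$. For $|x|\ge L$, \eqref{Tail} gives $\rho\lesssim\eps^{3/2}$, so that $k\rho^{k-2}\le\eps^2$. By \eqref{WGN1},
\begin{equation}\label{Step3}
\int(1-\chi)f\ge\cK_{\rm out}-2M^2\eps^2(\cK_{\rm in}+\cK_{\rm out})\ge-C\eps^2 .
\end{equation}
Adding \eqref{Step1}, \eqref{Step2} and \eqref{Step3}, we obtain $\cF\ge(2-o(1))\eps\ge\eps$.
\end{proof}

\section{Proof of Theorem \ref{ThMain}}\label{S:Main}

Fix $\eta_0$ and $k_0\geq 3$ so that Proposition \ref{Coercive} holds. We also require that the $o(1)$ terms in $\|r-e^{-|x-\xi|}\|_{H^1}$ and in \eqref{Tail} be at most $\frac1{100}$. Then enlarge $k_0$ so that
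\[
18k(1-\eta_0)^{k-2}\le\tfrac12\qquad\text{for all }k\ge k_0,
\]
and set $p_0=2k_0+1$.

Let $u_0$ satisfy \eqref{Well}. After scaling we may assume $M(u_0)=M(Q)$. Lemma \ref{Invariant} applies, and $M\le3$. Define
\[
I_0=\{t\in\R:\ A(t)^2\ge1-\eta_0\}.
\]
For $t\in I_0$, the function $r(t)=|u(t)|$ satisfies \eqref{Near}. Let $\eps(t)$ be given by \eqref{defeps}, with $\xi(t)$ the leftmost maximum point. Since
\[
\Sigma-S_0(r)=\mu+\int\rho\,dV+\|u_x\|_{L^2}^2-\|r_x\|_{L^2}^2,
\]
we obtain from \eqref{Zbound}, with $\mathcal Z=Z+Z^-$, that
\begin{equation}\label{Control}
\sqrt\mu+\Big(\int\rho\,dV\Big)^{1/2}+(1-A)+\|j\|_{L^1}+|\mathcal Z|\lesssim\eps(t)\qquad\text{for }t\in I_0 .
\end{equation}
By \eqref{SmallAmp}, Proposition \ref{Coercive} and \eqref{twosides},
\begin{equation}\label{Lower}
\cF+\cF^-\ge
\begin{cases}
c_VA(t)^6/30,&t\notin I_0,\\
c_V\,\eps(t),&t\in I_0 .
\end{cases}
\end{equation}
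By Proposition \ref{Morawetz}, the continuous bounded function $\mathcal Z$ is nondecreasing, and $d\mathcal Z\ge(\cF+\cF^-)\,dt$. Hence
\begin{equation}\label{Integrated}
\int_{\R\setminus I_0}A^6\,dt+\int_{I_0}\eps\,dt\lesssim c_V^{-1}.
\end{equation}
Since $A<1$, Proposition \ref{Criterion} reduces (i) and (ii) to a bound on the measure of $I_0$.

\subsection{Below the threshold}

Let $\mu>0$. On $I_0$, \eqref{Control} and \eqref{Lower} give $\cF+\cF^-\gtrsim c_V(|\mathcal Z|+\sqrt\mu)$. Therefore
\[
c_V|I_0|\lesssim\int_\R\frac{d\mathcal Z(t)}{|\mathcal Z(t)|+\sqrt\mu}\le\int_{-C}^{C}\frac{dz}{|z|+\sqrt\mu}\lesssim\log\Big(2+\frac1\mu\Big).
\]
Together with \eqref{Integrated}, this proves (ii). It also proves (i) when $\ell(u_0)<1$.

\subsection{Precluding the soliton at the threshold}

Let $\mu=0$. By \eqref{Control} and \eqref{Integrated}, $\int A^6(1-A)\,dt<\infty$. The solution is bounded in $H^1$ and Lipschitz in time with values in $H^{-1}$, so $A$ is uniformly continuous. It follows that $A^6(1-A)\to0$ as $t\to+\infty$. By continuity, either $A(t)\to0$ or $A(t)\to1$.

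Suppose that $A(t)\to1$. Then $[T,\infty)\subset I_0$ for some $T$. Since $G_t=2j$, \eqref{Control} and \eqref{Integrated} give
\[
\sup_{t\ge T}\|G(t)-G(T)\|_{L^1}\le2\int_T^\infty\|j\|_{L^1}\,dt<\infty .
\]
By Lemma \ref{Shape}, $G(t,x)\ge\frac34$ for $x\le\xi(t)-2$, and $G(t,x)\le\frac14$ for $x\ge\xi(t)+2$. Hence
\[
|\xi(t)-\xi(T)|\le4+2\|G(t)-G(T)\|_{L^1},
\]
so $\xi(t)$ is bounded on $[T,\infty)$.

By \eqref{Integrated} there are $t_n\to\infty$ with $\eps(t_n)\to0$. Choose a compact interval $J_0$ with $V(J_0)>0$. By \eqref{Tail} and the boundedness of $\xi$, there is $c>0$ such that $r(t_n)\ge c$ on $J_0$ for large $n$. Then
\[
\eps(t_n)^2\ge\int\rho(t_n)\,dV\ge c^2V(J_0),
\]
a contradiction.

Thus $A(t)\to0$ as $t\to+\infty$, and in the same way as $t\to-\infty$. So $I_0$ is bounded, which completes the proof of (i).

\subsection{Sharpness of the logarithm}

By scaling we may take $m=M(Q)$. Let $u_0=\lambda^{1/2}Q(\lambda(x-x_0))$ with $\lambda<1$. As $x_0\to\infty$ we have
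\[
\kappa(u_0)\to\lambda^2,\qquad \ell(u_0)\to\frac{k\lambda^2-2\lambda^k}{k-2}.
\]
Given a small $\tau>0$, choose $\lambda<1$ so that the second limit equals $1-2\tau$. Then $1-\lambda\lesssim\sqrt\tau$. Next take $x_0$ so large that $\kappa(u_0)\le1$, $\ell(u_0)\le1-\tau$ and $\int Q(x-x_0)\,dV\le\tau$.

The function $v=u-e^{it}Q(\cdot-x_0)$ satisfies $|v|\le2$ and $\|v(0)\|_{L^2}^2\lesssim\tau$. The equation gives
\[
\frac d{dt}\|v\|_{L^2}^2\le C\|v\|_{L^2}^2+2\int|v|\,Q(x-x_0)\,dV\le C\|v\|_{L^2}^2+4\tau .
\]
Hence $\|v(t)\|_{L^2}\le\tau^{1/4}$ for $0\le t\le c\log(1/\tau)$. On this interval $A(t)\gtrsim1$, which proves (iii). \qed

\section{Proof of Theorem \ref{ThFail}}\label{S:Fail}

We keep the normalization \eqref{NLSk}. For small $\omega>0$ we build an even positive function $\psi$, decreasing on $(0,\infty)$, as follows. Let $\psi(0)=1$ and
\[
(\psi')^2=\omega\psi^2-\psi^{2k+2}+1-\omega
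\]
up to the point $L$ where $\psi(L)=\omega$. For $x>L$, let $\psi$ be the decreasing solution of
\[
(\psi')^2=\omega\psi^2-\psi^{2k+2},\qquad\psi(L)=\omega .
\]
On both pieces $\psi''=\omega\psi-(k+1)\psi^{2k+1}$. The jump $\psi'(L+)-\psi'(L-)$ lies in $(0,1]$; write it as $\gamma\psi(L)$. Then $e^{i\omega t}\psi$ solves \eqref{NLSk} with $V=\gamma(\delta_{-L}+\delta_L)$.

This solution does not scatter. Indeed, a limit of $e^{it(H+\omega)}\psi$ would be a nonzero element of $\ker(H+\omega)$, whereas $H\ge0$.

Now let $\omega\to0$. The tails have mass $O(\omega^{3/2})$ and kinetic energy $o(1)$, and $\int\psi^2dV\le2\omega$. The inner piece converges to the positive Dirichlet solution of $-\psi''=(k+1)\psi^{2k+1}$ with maximum $1$. Therefore
\begin{align*}
M(\psi)&\to M_*=2\int_0^1\frac{s^2\,ds}{\sqrt{1-s^{2k+2}}}=\tfrac1{k+1}B\big(\tfrac3{2k+2},\tfrac12\big),\\
\|\psi\|_H^2&\to K_*=2\int_0^1\sqrt{1-s^{2k+2}}\,ds=\tfrac1{k+1}B\big(\tfrac1{2k+2},\tfrac32\big),
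\end{align*}
and $N(\psi)\to K_*/(k+1)$. By \eqref{Qfacts}, $2E_0(Q)=m_k/\sigma$, and so
\begin{equation}\label{defb}
\ell(\psi)\to b(p):=\frac k{k+1}\,\frac{K_*}{m_k}\,\sigma\Big(\frac{M_*}{m_k}\Big)^\sigma,\qquad
\kappa(\psi)\to\frac{(k-2)(k+1)}{k^2}\,b(p)<b(p).
\end{equation}

It remains to check that $b(p)<1$ for $2<k\le3$. The integrals above, and $m_k=2\int_0^1s(1-s^{2k})^{-1/2}ds$, show that $K_*$ increases with $k$ while $M_*$ and $m_k$ decrease. Hence, for $2<k\le3$,
\[
m_k\ge\tfrac13B\big(\tfrac13,\tfrac12\big)>1.40,\qquad K_*\le\tfrac14B\big(\tfrac18,\tfrac32\big)<1.87,
\]
and therefore $b(p)\le1.002\,\sigma(M_*/1.40)^\sigma$. The function $\sigma\mapsto\sigma q^\sigma$ is decreasing for $\sigma\ge5$ when $0<q\le\frac34$. We distinguish two cases.
\begin{itemize}
\item If $2<k\le\frac52$, then $\sigma\ge9$ and $M_*\le\frac\pi3<1.05$. Thus $b(p)\le1.002\cdot9\cdot(0.75)^9<0.7$.
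\item If $\frac52\le k\le3$, then $\sigma\ge5$ and $M_*\le\frac27B(\frac37,\frac12)<1.001$. Thus $b(p)\le1.002\cdot5\cdot(0.715)^5<0.95$.
\end{itemize}
Taking $\omega$ small completes the proof. \qed

\begin{remark}\label{RemNeg}
For every $p>5$, two delta barriers can support standing waves of negative energy. Let $c=(k+1)^{-1/(2k)}$, and let $x_1>0$ satisfy $Q(x_1)=c$. Put $\psi=c$ for $|x|\le L$ and $\psi=Q(|x|-L-x_1)$ for $|x|>L$. Then $e^{it}\psi$ solves \eqref{NLSk} with $V=\gamma(\delta_{-L}+\delta_L)$, where $\gamma=Q'(-x_1)/c>0$. Its energy is $C-Lc^{2k+2}$, with $C$ independent of $L$, and this is negative for large $L$. So Theorem \ref{ThMain} has no blow-up counterpart valid for all $V\in\cV$.
\end{remark}

\end{document}
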